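\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage{amssymb}

\font\cyr=wncyr10 scaled \magstep1%
\def\Sh{\text{\cyr Sh}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[Brauer--Siegel theorem in slowly growing dimension]
{Brauer--Siegel theorem for abelian varieties of slowly growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the order of the Shafarevich--Tate group times the regulator
for constant abelian varieties over function fields of growing genus $g$.
In every asymptotically exact family of curves over $\F_q$, we prove the
Brauer--Siegel formula of Kunyavski\u\i\ and Tsfasman for almost all
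simple abelian varieties of dimension $d$, provided
$(2+\eta)\sqrt{\log_q g}\le d=o(\log g)$. When $d$ has the order of
$\log g$, the Brauer--Siegel ratio can tend to any number between $0$ and $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Brauer--Siegel theorem compares the product of the class number and
the regulator of a number field with the square root of its discriminant
$D$. The logarithms of these two quantities are asymptotically equal along
any sequence of normal fields whose degree is $o(\log|D|)$ \cite{Br}. The
difficulty lies in the lower bound, which could be spoilt by a single zero
of the zeta-function very close to $s=1$. For quadratic fields, Tatuzawa
\cite{Tz} made the bound effective at the price of one possible exception.
Tsfasman and Vl\u adu\c t \cite{TV1}, \cite{TV2} found the correction term
that appears when the degree is no longer small. For function fields their
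formula holds in every asymptotically exact family.

The Birch and Swinnerton-Dyer formula suggests a parallel theory for
abelian varieties, with the Shafarevich--Tate group in place of the class
group. Two kinds of families have been studied. In a vertical family the
global field is fixed and the exponential height $H$ of the variety grows.
Hindry \cite{Hi} conjectured that the order of the Shafarevich--Tate group
times the regulator is then $H^{1+o(1)}$. Over function fields this is
known for several special families, see \cite{HP}, \cite{Gr}, \cite{Ul},
\cite{GU}. Hindry and Pacheco \cite{HP} nevertheless conjectured that,
among quadratic twists of an elliptic curve, the exponent has lower limit
$0$. In a horizontal family it is the genus $g$ of the base curve that
grows. Here Kunyavski\u\i\ and Tsfasman \cite{KT} stated a formula for a
fixed constant abelian variety, with a correction term of the
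Tsfasman--Vl\u adu\c t type.

In both settings the $L$-function is evaluated on the line that carries its
zeros, so one zero at an exponentially small distance may change the
asymptotics. The argument of \cite{KT} passes to the limit on this line
without justification. What is known is the upper bound, see \cite{Zy}. As
far as we know, the matching lower bound has not been obtained for any
family of curves with a nonzero correction term.

In this paper the dimension $d$ of the abelian variety is allowed to grow
slowly, as the degree is in the classical theorem. We prove a result in the
spirit of Tatuzawa's: for an \emph{arbitrary} asymptotically exact family
and $d=o(\log g)$, the formula of \cite{KT} has at most $g+d^{O(d)}$
exceptions among the isogeny classes with irreducible real Weil polynomial
(Theorem~\ref{th:main}). It therefore holds for almost all simple varieties
as soon as $d\ge(2+\eta)\sqrt{\log_q g}$. This applies, in particular, to
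optimal families of modular curves, where the ratio can exceed $1$
(Corollary~\ref{cor:aa}).

We then examine the two ends of this range. When $d$ has the order of
$\log g$, the formula fails for many absolutely simple varieties: every
limit in $[0,1]$ occurs, and the Shafarevich--Tate group can be trivial
(Theorem~\ref{th:fail}). Below $(2-\eta)\sqrt{\log_q g}$, the formula cannot
be deduced from integrality, the Riemann hypothesis and positivity of the
numbers of points (Theorem~\ref{th:virt}). In Section~\ref{sec:gen} we pass
to vertical families over $\F_q(t)$, $q$ odd, and obtain the lower limit
$0$ predicted by Hindry and Pacheco, in dimension $O(\log\log H)$.

The dimension is unbounded in all these examples. We do not decide whether
the formula of \cite{KT} holds for a fixed elliptic curve, nor do we settle
the conjectures of \cite{Hi} and \cite{HP} in fixed dimension.

\section{Main theorem}\label{sec:main}

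The field $\F_q$, of characteristic $p$, is fixed, and implied constants
depend only on $q$. Let $X$ be a smooth projective geometrically
irreducible curve of genus $g$ over $\F_q$, and put $K=\F_q(X)$. Let $A_0$
be an abelian variety of dimension $d$ over $\F_q$. We write $\Sh$ for the
order of the Shafarevich--Tate group of $A=A_0\times_{\F_q}K$ and $\Delta$
for its regulator, and we put
$$\BS(A_0,X)=\frac1{dg}\log_q(\Sh\cdot\Delta).$$

The Frobenius roots of $A_0$ form $d$ complex conjugate pairs. Their sums
$x_1\le\dots\le x_d$ lie in $I=[-2\sqrt q,2\sqrt q]$, and the \emph{real
Weil polynomial} $h_{A_0}(x)=\prod(x-x_a)\in\Z[x]$ determines the isogeny
class. In the same way $X$ gives $y_1\le\dots\le y_g$ and $h_X$.

Milne \cite[Th.~3]{Mi} proved that $\Sh$ is finite and that
$\Sh\cdot\Delta=q^{dg}\prod_{\psi\ne\omega}(1-\psi/\omega)$, where $\psi$
and $\omega$ run over the Frobenius roots of $A_0$ and $X$. The rank of
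$A(K)$ is the number of pairs with $\psi=\omega$. The four factors
belonging to $x_a$ and $y_j$ have product $(x_a-y_j)^2/q$. Hence, if
$h_{A_0}$ and $h_X$ are coprime, the rank is $0$ and
\begin{equation}\label{eq:milne}
\Delta=1,\qquad \Sh=\prod_{a,j}(x_a-y_j)^2=\prod_{j=1}^g h_{A_0}(y_j)^2.
\end{equation}

Let $N_m$ denote the number of $\F_{q^m}$-points, and let $B_m(X)$ be the
number of closed points of degree $m$. A family $\{X_i\}$ with
$g_i\to\infty$ is \emph{asymptotically exact} if all the limits
$\beta_m=\lim B_m(X_i)/g_i$ exist. (This is the normalization of $\beta_m$
used in the computation in \cite{KT}.) We usually omit the index $i$. The
value of $\BS(A_0,X)$ predicted in \cite{KT} is
$$\Lambda(A_0)=1-\sum_{m=1}^\infty\beta_m\log_q\frac{N_m(A_0)^{1/d}}{q^m}.$$
Denote by $\mathcal A_d$ the set of isogeny classes of dimension $d$ with
irreducible real Weil polynomial. All of them are simple.

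\begin{thm}\label{th:main}
Let $X$ vary in an asymptotically exact family, and let $d=d_i$ satisfy
$d=o(\log g)$. For every $\ve>0$ there is $c=c(q,\ve)$ with the following
property. For all large $i$, every $A_0\in\mathcal A_d$, with at most
$$g+(cd)^{4d}$$
exceptions, has rank $0$ over $K$ and satisfies
$|\BS(A_0,X)-\Lambda(A_0)|<\ve$.
\end{thm}

\begin{proof}
We may assume $\ve\le1$. Put $M=\lfloor\log_q g\rfloor$ and $\rho=M^{-2}$.

\emph{Step 1: the $y_j$ do not cluster.} We use the argument of Drinfeld
and Vl\u adu\c t \cite{DV}. Write $y_j=2\sqrt q\cos\theta_j$ with
$0\le\theta_j\le\pi$. Then
\begin{equation}\label{eq:weil}
S_m:=\sum_{j=1}^g2\cos m\theta_j=q^{m/2}+q^{-m/2}-N_m(X)q^{-m/2}.
\end{equation}
For the Fej\'er kernel
$F(\theta)=1+2\sum_{0<m<M}(1-\frac mM)\cos m\theta\ge0$ we have
\begin{equation}\label{eq:fejer}
\sum_j\bigl(F(\theta-\theta_j)+F(\theta+\theta_j)\bigr)
=2g+2\sum_{0<m<M}\Bigl(1-\frac mM\Bigr)S_m\cos m\theta.
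\end{equation}
Taking $\theta=0$ gives
\begin{equation}\label{eq:dv}
\sum_{0<m<M}\Bigl(1-\frac mM\Bigr)N_m(X)q^{-m/2}\le g+O(\sqrt g).
\end{equation}
Since $N_m(X)\ge0$, it follows that \eqref{eq:fejer} is $O(g)$ for every
$\theta$. Now $F(\theta)\ge M/4$ for $|\theta|\le1/M$, so an interval of
length $1/M$ contains $O(g/M)$ of the $\theta_j$. A subinterval of $I$ of
length $t$ corresponds to an interval of angles of length $O(\sqrt t)$.
Therefore
\begin{equation}\label{eq:cluster}
n(x,t):=\#\{j:|x-y_j|\le t\}\le Cg\sqrt t\qquad(x\in I,\ t\ge\rho),
\end{equation}
with $C=C(q)$.

\emph{Step 2: the main term.} Put
$\nu_m=\lim N_m(X)/g=\sum_{e\mid m}e\beta_e$. By \eqref{eq:dv} we have
$\sum\nu_mq^{-m/2}\le1$. By \eqref{eq:weil} the measures
$\frac1g\sum\delta_{\theta_j}$ converge weakly, as in \cite{TV1}, to
$$d\mu=\frac1\pi\Bigl(1-\sum_{m\ge1}\nu_mq^{-m/2}\cos m\theta\Bigr)d\theta,$$
which has bounded density. For $x=2\sqrt q\cos\varphi$ and
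$y=2\sqrt q\cos\theta$ we have
$\log|x-y|=\log\sqrt q-2\sum_{m\ge1}\frac1m\cos m\varphi\cos m\theta$ in
$L^2(d\theta)$. Hence
\begin{align*}
U(x):=\int\log|x-y|\,d\mu
&=\log\sqrt q+\sum_{m\ge1}\frac{\nu_m}m\,q^{-m/2}\cos m\varphi\\
&=\log\sqrt q-\sum_{m\ge1}\beta_m\log\bigl|1-e^{im\varphi}q^{-m/2}\bigr|.
\end{align*}
If $x_a=2\sqrt q\cos\varphi_a$, then
$N_m(A_0)=q^{md}\prod_a|1-e^{im\varphi_a}q^{-m/2}|^2$. Thus
$\frac2d\sum_aU(x_a)=\Lambda(A_0)\log q$.

We claim that $\frac1g\sum_j\log\max(|x-y_j|,\rho)$ tends to $U(x)$
uniformly on $I$. Replace $\rho$ by a fixed $\delta>0$. By
\eqref{eq:cluster}, this changes the sum by
$\frac1g\int_\rho^\delta n(x,t)\,dt/t=O(\sqrt\delta)$. The new sums are
equicontinuous in $x$, so they converge uniformly to
$\int\log\max(|x-y|,\delta)\,d\mu=U(x)+O(\sqrt\delta)$. Letting
$\delta\to0$ proves the claim.

Together with \eqref{eq:milne} this gives, uniformly for all $A_0$ with
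$h_{A_0}$ prime to $h_X$,
\begin{equation}\label{eq:defect}
\BS(A_0,X)=\Lambda(A_0)-\frac2{d\log q}\sum_{a=1}^du(x_a)+o(1),
\end{equation}
where
$$u(x)=\frac1g\sum_{j=1}^g\log^+\frac{\rho}{|x-y_j|}\ge0.$$

\emph{Step 3: very close roots.} Put $L=\log(4\sqrt q)$ and $T=Ld^2+1$. Let
$x_a$ and $x'_b$ be the roots belonging to two different classes in
$\mathcal A_d$. The resultant of the two polynomials is a nonzero integer,
so
\begin{equation}\label{eq:res}
\prod_{a,b}|x_a-x'_b|\ge1.
\end{equation}
Every factor is at most $e^L$, hence every factor is at least
$e^{-Ld^2}>2e^{-T}$. So for each $j$ at most one class has a root within
$e^{-T}$ of $y_j$. We discard these classes. There are at most $g$ of
them, and all the others satisfy \eqref{eq:defect} and have rank $0$.

\emph{Step 4: the remaining exceptions.} Put $\kappa=\frac18\ve\log q$. By
\eqref{eq:defect}, it suffices to count the remaining classes with
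\begin{equation}\label{eq:bad}
\sum_au(x_a)\ge2\kappa d.
\end{equation}
Let $s=\lceil\kappa g/T\rceil\le g$ and $Z=\{y_s,y_{2s},y_{3s},\dots\}$.
Then $1\le|Z|\le T/\kappa$, and an interval disjoint from $Z$ contains
$y_j$ for at most $s-1<\kappa g/T$ indices $j$. For each root $x_a$ choose a
nearest point $z_a\in Z$, and put
$$\delta_a=|x_a-z_a|,\qquad t_a=\lfloor\log^+(1/\delta_a)\rfloor.$$
By Step 3 we have $0\le t_a\le T$, and every term of the sum defining
$u(x_a)$ is at most $T$. So the terms with $|x_a-y_j|<\delta_a$ contribute
at most $\kappa$ to $u(x_a)$. Each other term is at most
$\log^+(\rho/\delta_a)\le t_a$, since $\rho\le1/e$. By \eqref{eq:cluster},
at most $Cg/M$ terms are nonzero. Therefore $u(x_a)\le\kappa+Ct_a/M$, and
\eqref{eq:bad} implies
\begin{equation}\label{eq:sumt}
\sum_at_a\ge\kappa dM/C>Ld^2
\end{equation}
for large $i$, because $d=o(M)$.

Suppose that two different classes satisfying \eqref{eq:bad} give the same
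sequence $(z_a,t_a)_{1\le a\le d}$. If $t_a\ge1$, both $x_a$ and $x'_a$ lie
within $e^{-t_a}$ of $z_a$. So $|x_a-x'_a|\le e^{L-t_a}$ for every $a$,
this being trivial when $t_a=0$. The product \eqref{eq:res} is then at most
$\exp(Ld^2-\sum t_a)$, which is less than $1$ by \eqref{eq:sumt}. This is a
contradiction. Hence the number of classes in question does not exceed the
number of sequences, which is at most
$(T(T+1)/\kappa)^d\le(cd)^{4d}$.
\end{proof}

To compare the number of exceptions with the number of all classes, and to
construct examples, we need three known facts.

(a) A monic $h\in\Z[x]$ with all roots in the interior of $I$ and with
$p\nmid h(0)$ is the real Weil polynomial of an ordinary abelian variety
over $\F_q$. This is the ordinary case of the Honda--Tate theorem, see
\cite[\S2]{HZ}.

(b) For an integer $b\ge2$, put $s_0=1$ and define monic polynomials
$s_n\in\Z[x]$ by $s_n(z+b/z)=z^n+(b/z)^n$ for $n\ge1$. Then
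$s_n\equiv x^n\pmod b$ and $s_n(2\sqrt b\cos\theta)=2b^{n/2}\cos n\theta$.
If $\deg w<n$ and $|w|<2b^{n/2}$ on $[-2\sqrt b,2\sqrt b]$, then $s_n+w$
alternates in sign at the $n+1$ extrema of $s_n$, so all its roots are
interior points of this interval. This device goes back to Robinson
\cite{Ro}. Unless stated otherwise, $b=q$.

(c) Let $\ell$ be a fixed prime, let $e$ be large, and let
$R\in\F_\ell[x]$ be nonzero with $m+\deg R\le 2e/5$. Then every invertible
class modulo $R$ contains a monic irreducible polynomial of degree $e$ with
prescribed coefficients of $x^{e-1},\dots,x^{e-m}$. This follows from
Weil's theorem, see \cite{Hs}.

\begin{cor}\label{cor:aa}
Let $X$ vary in an asymptotically exact family, and let $\ve,\eta>0$.

{\rm(i)} If $(2+\eta)\sqrt{\log_qg}\le d=o(\log g)$, then the proportion of
simple isogeny classes of dimension $d$ with
$|\BS(A_0,X)-\Lambda(A_0)|<\ve$ tends to $1$.

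{\rm(ii)} Let $q\ge16$ be a square, and let $\beta_1=\sqrt q-1$, as for the
modular curves of \cite{TVZ}. For all large $i$ there is a simple $A_0$ of
dimension $d=\lceil3\sqrt{\log_2g}\,\rceil$ with
$$\BS(A_0,X)>1+(\sqrt q-1)\log_q\frac q{q-1}-\ve.$$
\end{cor}

\begin{proof}
The counting is of the kind carried out in \cite{DH}. Let $b$ be $q$ or
$2$, and choose $m=O(\log d)$ with $b^{m/2}\ge2dp$. Consider
$$h=s_d+\sum_{j<d-m}a_js_j,\qquad a_j\in\Z,\quad|a_j|\le\frac{b^{(d-j)/2}}{2d}.$$
By (b), its roots lie in $(-2\sqrt b,2\sqrt b)$. By (c) with $R=1$, we can
fix the residues of the $a_j$ modulo $p$ so that $h$ is irreducible modulo
$p$. Each $a_j$ still takes at least $b^{(d-j)/2}/(2dp)$ values. We obtain
at least $b^{d^2/4-O(d\log d)}$ polynomials.

For $b=q$, fact (a) gives $|\mathcal A_d|\ge q^{d^2/4-O(d\log d)}$. In the
other direction, a monic $f\in\Z[x]$ of degree $n$ with roots $\xi$ in $I$
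is determined by the integers $\sum_\xi s_e(\xi)$, $1\le e\le n$, which are
bounded by $2nq^{e/2}$. So the number of such $f$ is at most
\begin{equation}\label{eq:count}
q^{n^2/4+O(n\log 2n)}.
\end{equation}
For a simple class outside $\mathcal A_d$, the real Weil polynomial is a
power of such an $f$ with $n\le d/2$. These classes are therefore
negligible. So are the exceptions of Theorem~\ref{th:main}, since
$g\le q^{d^2/(2+\eta)^2}$. This proves (i).

For (ii), take $b=2$ and replace $h(x)$ by $h(x-2\sqrt q+3)$. The new
polynomial is still irreducible modulo $p$, and its roots lie in
$(2,2\sqrt q)$. By (a) we get at least $g^{9/4-o(1)}$ classes in
$\mathcal A_d$ with $N_1(A_0)=\prod(q+1-x_a)<(q-1)^d$. Some of them are not
exceptional. Finally, the inequality $\sum\nu_mq^{-m/2}\le1$ forces
$\beta_m=0$ for $m>1$, so that
$\Lambda(A_0)>1+(\sqrt q-1)\log_q\frac q{q-1}$.
\end{proof}

We now show that exceptions do occur. For $r=q^n$, let $X_n$ be the
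hyperelliptic curve
$$y^2=x^r+x\quad(p\ne2),\qquad y^2+y=x^{r+1}\quad(p=2).$$
Its genus is $\lfloor r/2\rfloor$, so $\log_qg\sim n$. In any family of
hyperelliptic curves all $\beta_m$ vanish, and $\Lambda(A_0)=1$ for every
$A_0$.

\begin{thm}\label{th:fail}
{\rm(i)} For every $\lambda\in[0,1]$ and all large $n$ there is an
absolutely simple ordinary abelian variety $A_{0,n}$ over $\F_q$, of
dimension $d=3n$ and of rank $0$ over $\F_q(X_n)$, such that
$$\lim_{n\to\infty}\BS(A_{0,n},X_n)=\lambda.$$
For $\lambda=0$ one can have $\Sh=\Delta=1$, for at least
$q^{d^2/9-O(d\log d)}$ isogeny classes.

{\rm(ii)} For every fixed odd $k$, these last classes satisfy
$$\BS(A_{0,n},X_{kn})\le1-1/k+o(1).$$
\end{thm}

In (ii) we have $d\sim\frac3k\log_qg$. So the hypothesis $d=o(\log g)$ of
Theorem~\ref{th:main} cannot be replaced by $d\le\gamma\log g$, however
small the constant $\gamma>0$ is.

\begin{proof}
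The curve $X_n$ is a quotient of the Hermitian curve $v^r+v=u^{r+1}$, which
is maximal over $\F_{r^2}$. Hence its Frobenius roots over $\F_q$ satisfy
$\omega^{2n}=-q^n$. In other words, $s_n(y_j)=0$ for all $j$.

Let $\ell$ be the least prime different from $p$. Let $w$ be the largest
integer congruent to $1$ modulo $p\ell$ that does not exceed
$\max(1,\frac12q^{3n\lambda/2})$. Choose $m=O(\log n)$ with
$q^{m/2}\ge8np\ell$, and consider
$$h=s_{3n}+s_nv+w,\qquad v=\sum_{j<2n-m}a_js_j,\qquad
a_j\in\Z,\quad |a_j|\le\frac{q^{n-j/2}}{8n}.$$
On $I$ we have $|s_nv+w|<2q^{3n/2}$, and $h(0)\equiv1\pmod p$. By (a) and
(b), $h$ is the real Weil polynomial of an ordinary variety $A_0$. Since
$s_{3n}=s_n(s_{2n}-q^n)$, we have $h(y_j)=w$ for all $j$. By
\eqref{eq:milne} the rank is $0$ and $\Sh=w^{2g}$. Thus
$\BS(A_0,X_n)=\frac2{3n}\log_qw$, which tends to $\lambda$. If $\lambda=0$,
then $w=1$.

It remains to make $A_0$ absolutely simple. By \cite[Lemmas 8 and 9]{HZ},
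this holds if $h-s_d$ is not constant, $h$ is irreducible modulo one prime,
and $h$ is a linear polynomial times an irreducible one modulo another
prime. As the $a_j$ vary, the reduction of $h$ modulo $\ell$ or $p$ runs
over all monic polynomials of degree $3n$ that are congruent to $1$ modulo
$s_n$ and agree with $s_{3n}$ in the coefficients of
$x^{3n-1},\dots,x^{3n-m}$. By (c), the reduction modulo $\ell$ can be made
irreducible. Modulo $p$ we have $s_n=x^n$, and (c) provides an irreducible
$f$ of degree $3n-1$ such that $(x-1)f$ is of the required form. This fixes
the $a_j$ modulo $p\ell$. Excluding $v=0$, we are left with at least
$q^{n^2-O(n\log n)}$ choices, and (i) is proved.

For (ii), put $N=kn$, let $g$ be the genus of $X_N$, and let $h$ be as
above with $w=1$. The polynomials $h$ and $s_N$ are coprime, because they
are so modulo $p$. Hence \eqref{eq:milne} applies. Put $S_0=2g$ and
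$S_{-e}=S_e$. If $\zeta^{2N}=-1$, the multiplicity of the Frobenius root
$\zeta\sqrt q$ of $X_N$ equals
$$\frac1{2N}\sum_{-N<e\le N}\zeta^{-e}S_e=\frac gN+O\Bigl(\frac{\sqrt g}N\Bigr),$$
since $N_e(X_N)\le2(q^e+1)$ gives $|S_e|\le2q^{e/2}$ for $e\ge1$. As $k$ is
odd, $s_n$ divides $s_N$. So $(1/k+o(1))g$ of the $y_j$ are roots of $s_n$,
and $h(y_j)=1$ for them. For the other $y_j$ we have
$|h(y_j)|\le4q^{d/2}$. Now (ii) follows from \eqref{eq:milne}.
\end{proof}

At the lower end of the range we can produce counterexamples only among
abelian varieties that imitate Jacobians. For an abelian variety $J$ over
$\F_q$ with Frobenius roots $\omega$, define integers $B_m(J)$ by
$$\frac{\prod_\omega(1-\omega t)}{(1-t)(1-qt)}=\prod_{m\ge1}(1-t^m)^{-B_m(J)}.$$
Call $J$ a \emph{virtual curve} of genus $g=\dim J$ if all $B_m(J)\ge0$.
The proof of Theorem~\ref{th:main} applies without change to virtual
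curves, with $\Sh$ defined by \eqref{eq:milne}. The construction below is
modelled on Autissier's counterexample \cite{Au} to logarithmic
equidistribution of points of small height; see also \cite{Sc}.

\begin{thm}\label{th:virt}
Let $\eta>0$. There is an asymptotically exact family of virtual curves,
with all $\beta_m=0$, in which the product \eqref{eq:milne} equals $1$ for
every ordinary $A_0$ of dimension at most $(2-\eta)\sqrt{\log_qg}$.
\end{thm}

\begin{proof}
Let $d$ be large, and put $n=d^2$. Let $\Sigma$ be the set of all
$\zeta\psi$, where $\zeta^n=1$ and $\psi$ is a Frobenius root of an
ordinary variety of dimension at most $d$. This set is Galois stable and
contains no real number. Let $R\in\Z[x]$ be the monic polynomial whose
roots are the distinct numbers $\xi=\sigma+\bar\sigma$, $\sigma\in\Sigma$.
By \eqref{eq:count}, its degree $D$ is at most $q^{d^2/4+O(d\log d)}$.

Put $k=d^7D$. There is an integer $w$ divisible by $p$, with
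$|w|\le q^{k/2}$, such that $f=s_k+w$ satisfies
\begin{equation}\label{eq:far}
|f(\xi)|\ge q^{k/2}/(4D)\quad\text{for all }\xi.
\end{equation}
Indeed, this condition excludes at most $q^{k/2}/(2p)+D$ multiples of $p$.
We shall take
$$h=Rf+1,\qquad g=\deg h=D+k.$$

Let us check that $h$ has $g$ roots in the interior of $I$. Mark the roots
of $R$, the roots of $f$, and the two endpoints of $I$. Each $\xi$ is an
algebraic integer of degree at most $2d^3$ with all conjugates in $I$.
Taking norms, we see that its distance from any other $\xi$, and from the
endpoints, is at least $e^{-O(d^6)}$. We have
$f=2q^{k/2}(\cos k\theta+w')$ with $|w'|\le\frac12$. This shows that the
roots of $f$ are at distance $\gg k^{-2}$ from each other and from the
endpoints, and that $|f(x)|\gg q^{k/2}t$ if $x\in I$ is at distance $t$
from the nearest root of $f$. Since $|f'|\le k^2q^{k/2}$ on $I$,
inequality \eqref{eq:far} keeps the roots of $f$ at distance at least
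$1/(4Dk^2)$ from the $\xi$.

As $\log k=O(d^2)$, the $g+2$ marked points are thus separated by some
$\delta=e^{-O(d^6)}<1$. At each of the $g+1$ midpoints between neighbouring
marked points,
$$|Rf|\gg q^{k/2}(\delta/2)^{D+1},$$
and the right-hand side tends to infinity by the choice of $k$. So $h$,
like $Rf$, alternates in sign at these midpoints, as required. Moreover,
$h(0)\equiv1\pmod p$. By (a), $h$ is the real Weil polynomial of an abelian
variety $J$ of dimension $g$.

The characteristic polynomial of Frobenius of $J$ is
$$(z^{2k}+wz^k+q^k)\prod_{\sigma\in\Sigma}(z-\sigma)+z^g.$$
The product over $\Sigma$ is a polynomial in $z^n$, and $g\ge k\ge n$.
Hence $\sum\omega^m=0$ for $0<m<n$, so $B_m(J)=B_m(\mathbb P^1)$ for these
$m$. For $m\ge n$ we have $mB_m(J)=q^m+O(gq^{m/2})$, which is positive
because
$$g\le q^{d^2/4+O(d\log d)}=o(q^{n/2}).$$
Thus $J$ is a virtual curve, and all $\beta_m$ vanish as $d\to\infty$. The
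same bound for $g$ gives $d\ge(2-\eta)\sqrt{\log_qg}$. Finally, if $A_0$ is
ordinary of dimension at most $d$, then $h(x_a)=1$ for all $a$, and the
product \eqref{eq:milne} equals $1$.
\end{proof}

\begin{remark}
Theorem~\ref{th:virt} covers every fixed ordinary elliptic curve. Hence the
formula of \cite{KT} for such a curve, if true, depends on a property of
Jacobians that virtual curves do not share. We do not claim that the
varieties $J$ above are isogenous to Jacobians.
\end{remark}

\section{Generalizations}\label{sec:gen}

Our results can be carried over to vertical families. Let $q$ be odd, and
put $F=\F_q(t)$. For a hyperelliptic curve $X$ with function field
$K\supset F$, denote by $A'$ the quadratic twist of $A_0\times_{\F_q}F$ by
$K/F$. It is a nonconstant abelian variety over $F$. Its exponential height
is $H=q^{\deg\omega_{A'}}$, where $\omega_{A'}$ is the Hodge line bundle of
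the N\'eron model. Let $\Sh'$ be the order of its Shafarevich--Tate group
and $\Delta'$ its regulator. The Brauer--Siegel ratio of Hindry is
$\BS(A')=\log(\Sh'\cdot\Delta')/\log H$.

\begin{thm}\label{th:vert}
{\rm(i)} Let $X$ run over any sequence of hyperelliptic curves with
$g\to\infty$, let $d$ be as in Corollary~{\rm\ref{cor:aa}(i)}, and let
$\ve>0$. The proportion of simple isogeny classes of dimension $d$ with
$|\BS(A')-1|<\ve$ tends to $1$.

{\rm(ii)} For every $\lambda\in[0,1]$ there is a sequence of absolutely
simple abelian varieties $A'$ over $F$, of rank $0$ and with finite
Shafarevich--Tate group, such that
$$H\to\infty,\qquad\dim A'\sim3\log_q\log H,\qquad\BS(A')\to\lambda.$$
For $\lambda=0$ one can take both the Mordell--Weil group and the
Shafarevich--Tate group to be trivial.
\end{thm}

\begin{proof}
Suppose that $h_{A_0}$ and $h_X$ are coprime. Then
$A(K)=A_0(\F_q)$, so $A'(F)=A_0(\F_q)[2]$, and similarly for the dual
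variety $A'^\vee$.

Let $\iota$ be the hyperelliptic involution. The covering
$X\to\mathbb P^1$ is tame, so by \cite{Ed} the N\'eron model of $A'$ is the
fixed locus of $-\iota$ in the Weil restriction of $A_0\times X$ to
$\mathbb P^1$. Its Lie algebra is therefore
$\Lie A_0\otimes\mathcal O(-g-1)$, which gives $H=q^{d(g+1)}$. Its
component group is $A_0[2]$ at the branch points and trivial elsewhere. A
divisor of degree $2g+2$ on $\mathbb P^1$ is supported on $O(g/\log g)$
closed points. Hence the product $\tau$ of the Tamagawa numbers satisfies
$\log\tau=O(dg/\log g)$.

The odd part of the Shafarevich--Tate group of $A'$ embeds in that of $A$,
so it is finite. By \cite{KaT}, $\Sh'$ is then finite and the Birch and
Swinnerton-Dyer formula holds. In rank $0$ it reads
$$L(A',1)=\frac{\Sh'\cdot\tau}{Hq^{-d}\,|A'(F)|\,|A'^\vee(F)|}.$$
On the other hand, $L(A',1)=\prod(1-\psi\omega/q)=q^{-dg}\,\Sh$ by Milne's
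formula. Thus
\begin{equation}\label{eq:twist}
\Sh'\cdot\tau=\Sh\cdot|A_0(\F_q)[2]|\cdot|A_0^\vee(\F_q)[2]|.
\end{equation}
It follows that $\BS(A')=\BS(A_0,X)+O(1/\log g)$, uniformly in $A_0$.

The nonexceptional classes of Theorem~\ref{th:main} have rank $0$, so (i)
follows from the proof of Corollary~\ref{cor:aa}(i). For (ii), twist the
varieties of Theorem~\ref{th:fail}(i) by $X_n$. Then $\dim A'=3n$ and
$\log_q\log H\sim n$. As $q$ is odd, the polynomial $h$ constructed there
is irreducible modulo $\ell=2$. So
$|A_0(\F_q)|=|A_0^\vee(\F_q)|=h(q+1)$ is odd, and $A'(F)=0$. If
$\lambda=0$, the right-hand side of \eqref{eq:twist} equals $1$, and hence
$\Sh'=1$.
\end{proof}

Two problems remain open.

\begin{quest}
Is there a fixed elliptic curve $E_0$ over $\F_q$ and a family of smooth
curves for which $\BS(E_0,X)$ does not tend to $\Lambda(E_0)$? An example
of rank $0$ with hyperelliptic curves and odd $q$ would, by
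\eqref{eq:twist}, disprove Hindry's conjecture over $\F_q(t)$.
\end{quest}

\begin{quest}
Can the geometry of curves be used to extend Corollary~\ref{cor:aa}(i) to
dimensions $d$ that tend to infinity arbitrarily slowly, for instance in
the Galois towers considered in \cite{KT}?
\end{quest}

\begin{thebibliography}{TVZ}

\bibitem[Au]{Au} P. Autissier, \emph{Sur une question
d'\'equir\'epartition de nombres alg\'ebriques}, C. R. Math. Acad. Sci.
Paris \textbf{342} (2006), 639--641.

\bibitem[Br]{Br} R. Brauer, \emph{On the zeta-functions of algebraic number
fields}, Amer. J. Math. \textbf{69} (1947), 243--250; II, ibid.
\textbf{72} (1950), 739--746.

\bibitem[DH]{DH} S. A. DiPippo and E. W. Howe, \emph{Real polynomials with
all roots on the unit circle and abelian varieties over finite fields},
J. Number Theory \textbf{73} (1998), 426--450.

\bibitem[DV]{DV} V. G. Drinfeld and S. G. Vl\u adu\c t, \emph{Number of
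points of an algebraic curve}, Funct. Anal. Appl. \textbf{17} (1983),
53--54.

\bibitem[Ed]{Ed} B. Edixhoven, \emph{N\'eron models and tame ramification},
Compositio Math. \textbf{81} (1992), 291--306.

\bibitem[Gr]{Gr} R. Griffon, \emph{Analogue of the Brauer--Siegel theorem
for Legendre elliptic curves}, J. Number Theory \textbf{193} (2018),
189--212.

\bibitem[GU]{GU} R. Griffon and D. Ulmer, \emph{On the arithmetic of a
family of twisted constant elliptic curves}, Pacific J. Math. \textbf{305}
(2020), 597--640.

\bibitem[Hi]{Hi} M. Hindry, \emph{Why is it difficult to compute the
Mordell--Weil group?}, Diophantine Geometry, Ed. Norm., Pisa, 2007,
197--219.

\bibitem[HP]{HP} M. Hindry and A. Pacheco, \emph{An analogue of the
Brauer--Siegel theorem for abelian varieties in positive characteristic},
Mosc. Math. J. \textbf{16} (2016), 45--93; erratum, ibid. \textbf{22}
(2022), 169.

\bibitem[HZ]{HZ} E. W. Howe and H. J. Zhu, \emph{On the existence of
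absolutely simple abelian varieties of a given dimension over an arbitrary
field}, J. Number Theory \textbf{92} (2002), 139--163; arXiv:math/0002205.

\bibitem[Hs]{Hs} C.-N. Hsu, \emph{The distribution of irreducible
polynomials in $\F_q[t]$}, J. Number Theory \textbf{61} (1996), 85--96.

\bibitem[KaT]{KaT} K. Kato and F. Trihan, \emph{On the conjectures of Birch
and Swinnerton-Dyer in characteristic $p>0$}, Invent. Math. \textbf{153}
(2003), 537--592.

\bibitem[KT]{KT} B. \`E. Kunyavski\u\i\ and M. A. Tsfasman,
\emph{Brauer--Siegel theorem for elliptic surfaces}, Int. Math. Res. Not.
(2008); arXiv:0705.4257.

\bibitem[Mi]{Mi} J. S. Milne, \emph{The Tate--\v Safarevi\v c group of a
constant abelian variety}, Invent. Math. \textbf{6} (1968), 91--105.

\bibitem[Ro]{Ro} R. M. Robinson, \emph{Intervals containing infinitely many
sets of conjugate algebraic integers}, Studies in Mathematical Analysis and
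Related Topics, Stanford Univ. Press, 1962, 305--315.

\bibitem[Sc]{Sc} G. Schefer, \emph{A note on logarithmic equidistribution},
arXiv:2308.06990.

\bibitem[Tz]{Tz} T. Tatuzawa, \emph{On a theorem of Siegel}, Jap. J. Math.
\textbf{21} (1951), 163--178.

\bibitem[TV1]{TV1} M. A. Tsfasman and S. G. Vl\u adu\c t, \emph{Asymptotic
properties of zeta-functions}, J. Math. Sci. \textbf{84} (1997),
1445--1467.

\bibitem[TV2]{TV2} M. A. Tsfasman and S. G. Vl\u adu\c t, \emph{Infinite
global fields and the generalized Brauer--Siegel theorem}, Mosc. Math. J.
\textbf{2} (2002), 329--402.

\bibitem[TVZ]{TVZ} M. A. Tsfasman, S. G. Vl\u adu\c t and Th. Zink,
\emph{Modular curves, Shimura curves, and Goppa codes, better than
Varshamov--Gilbert bound}, Math. Nachr. \textbf{109} (1982), 21--28.

\bibitem[Ul]{Ul} D. Ulmer, \emph{On the Brauer--Siegel ratio for abelian
varieties over function fields}, Algebra Number Theory \textbf{13} (2019),
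1069--1120.

\bibitem[Zy]{Zy} A. Zykin, \emph{Asymptotic properties of zeta functions
over finite fields}, Finite Fields Appl. \textbf{35} (2015), 247--283;
arXiv:1310.6107.

\end{thebibliography}

\end{document}
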